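\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SN}{\mathfrak{S}}
\newcommand{\pf}[1]{\pi|_{[#1]}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short solution of the one-step reselect game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanson, Jones and Kim introduced a game of best choice in which the pool of
candidates is filtered after $I$ of the $N$ interviews. They found the optimal
strategy and its probability of success when $I \leq N-\sqrt{N+5/4}+1/2$. We
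give a short, self-contained proof of their theorem. Conditioning on the number
of early candidates who would have failed the filter gives all of the payoffs
at once. The convexity property behind optimality then follows from Pascal's
rule and the log-concavity of the binomial coefficients.

\medskip \noindent
The proof works for every $I<N$, so it also settles the cases that they left
open. As applications, we confirm their conjectures that a stronger filter can
only delay acceptance, and that the probability of winning is largest in the
limit of total filtering.
\end{abstract}


\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

How much of the classical game of best choice survives when the interviewer
raises their standards partway through the search? In the classical game, $N$
candidates arrive in a uniformly random order, and an interviewer who sees only
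relative ranks tries to stop at the best one. See \cite{GM,Fer89} for its
solution and history. In the {\bf one-step reselect game} of Hanson, Jones and
Kim \cite{HJK}, the worst fraction $x$ of the pool is discarded after interview
$I$. Some number $h$ of the first $I$ candidates came from the discarded part.
None of these can be the best, and the other $N-h$ candidates arrive in a
uniformly random order. So the interviewer is still playing a classical game,
but does not know its length.

The main theorem of \cite{HJK} (Theorem~6.3 there, with the win probability in
Theorem~6.6) gives an explicit optimal strategy. The interviewer should accept a
best-so-far candidate as soon as doing so is at least as good as waiting for the
next one. The proof, which is the only one we know of, counts permutations by a
statistic $J$, derives recurrences for the counts, and solves them after a
change of basis. Its hardest step is a {\bf convexity} property: once the
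comparison favors accepting, it does so for the rest of the game. This is proved
by pairing off terms in the coefficients of a difference of products of
polynomials. The pairing uses the hypothesis
\begin{equation}\label{e:simple}
 I \leq N-\sqrt{N+\tfrac54}+\tfrac12,
\end{equation}
and convexity for larger $I$ is posed there as an open problem.

In this paper, we condition on $h$ from the start. The payoffs are then the
first two coefficients of one explicit polynomial, so we can do without the
enumeration and the change of basis. Convexity takes one summation by parts, and
\eqref{e:simple} is never needed.

The model, the statistic $J$, the payoff formulas and the plan of proving
convexity all come from \cite{HJK}, where $h$ already occurs as the summation
index in Theorem~3.3. We also reuse two of their observations, with proofs: the
sign pattern behind their Theorem~5.8, and the cancellation behind their
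Theorem~6.6. That convexity implies optimality is an instance of the ``monotone
case'' of optimal stopping (see \cite{CRS}, \cite[Chapter~5]{FerBook}, or
recently \cite{Ano}). Generating functions for the number of remaining successes
appear in Bruss's proof of the odds theorem \cite{Bruss00}. Reweighting a
sequence with one sign change is a basic device of total positivity
\cite{Karlin}, a theory that Derbazi \cite{Der} has applied to stopping problems
with independent trials. The step that appears to be new is the use of
identity~\eqref{e:pascal} to compare consecutive positions.

In Section~\ref{s:model} we define the game and compute its payoffs, and in
Section~\ref{s:convex} we prove convexity. We solve the game in
Section~\ref{s:solve} (see Theorem~\ref{t:main}) and then answer two questions
from the end of \cite{HJK}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
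\section{The model and its payoffs}\label{s:model}

\subsection{The game}

Fix integers $1 \leq I < N$ and a real number $0 \leq x < 1$. The candidates
have independent {\bf scores} $X_1,\ldots,X_N$, where $X_i$ is uniform on
$(0,1)$ for $i \leq I$ and uniform on $(x,1)$ for $i>I$. Their relative order is
a permutation $\pi \in \SN_N$. At time $k$ the player sees the {\bf prefix}
$\pf{k} \in \SN_k$, which is the relative order of $X_1,\ldots,X_k$, and either
accepts candidate $k$ and stops, or moves on. The player wins by accepting the
candidate with the highest score.

A {\bf record} is a candidate whose score exceeds all earlier scores, and a
prefix is {\bf winnable} if it ends in a record. The best candidate is the last
record.

\begin{definition}
The {\bf $J$-statistic} of a prefix $p=p_1\cdots p_k$ with $k>I$ is
$J(p)=\min(p_{I+1},\ldots,p_k)$. For $k \leq I$, we put $J(p)=I+1$.
\end{definition}

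In the language of \cite{HJK}, this minimum is the first bottom-to-top maximum
after position $I$. For $k \geq I$, the number $J(\pf{k})-1$ counts the scores
among $X_1,\ldots,X_I$ that lie below all of $X_{I+1},\ldots,X_k$. Hence the
$J$-statistic is at most $I+1$, and it never increases when a prefix is
extended.

\begin{definition}
Let $Z_k$ be the number of records after position $k$. For any prefix $p$ of
size $k$, let
\[ S(p)=\Prob(\pf{k}=p,\ Z_k=0), \qquad T^\circ(p)=\Prob(\pf{k}=p,\ Z_k=1), \]
and let $\Delta(p)=S(p)-T^\circ(p)$. We call $p$ {\bf positive} if
$\Delta(p)\geq 0$ and {\bf negative} otherwise.
\end{definition}

For winnable $p$, the payoff from accepting $p$ is $S(p)$, and the payoff from
accepting the next record instead is $T^\circ(p)$. The quantity written
$\dot\Delta_J(k,j)\cdot\dot R_J(x)$ in \cite{HJK} is our $N!\,\Delta(p)$, and
their summation index $J$ is our $h+1$.

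\subsection{The record polynomial}

Both payoffs are coefficients of
\[ G_p(u)=\sum_{r\geq 0}\Prob(\pf{k}=p,\ Z_k=r)\,u^r . \]
Thus $\Delta(p)=\Lambda G_p$, where $\Lambda$ is the linear map
$\Lambda f=f(0)-f'(0)$. For positive numbers $a_i$, the product rule gives
\begin{equation}\label{e:lambda}
\begin{aligned}
 \Lambda\Big(\prod_i (u+a_i)\Big)&=\Big(\prod_i a_i\Big)\Big(1-\sum_i\frac1{a_i}\Big),\\
 \Lambda\Big(u\prod_i (u+a_i)\Big)&=-\prod_i a_i .
\end{aligned}
\end{equation}
With the convention $0^0=1$, we define the weights
\[ b_h=\binom{N}{h}x^h(1-x)^{I-h} \qquad (0\leq h\leq I). \]

\begin{lemma}\label{l:G}
Let $p$ be a prefix of size $k$ with $J(p)=j$. If $k\geq I$, then
\begin{equation}\label{e:Glate}
 N!\,G_p(u)=\sum_{h=0}^{j-1} b_h\prod_{i=k-h}^{N-h-1}(u+i).
\end{equation}
If $k\leq I$, then $G_p=G_k$ depends only on $k$, and
\begin{equation}\label{e:Gearly}
 G_k(u)=(u+k)\,G_{k+1}(u) \qquad \text{for } k<I.
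\end{equation}
\end{lemma}

\begin{proof}
Call a candidate {\bf low} if its score is below $x$ and {\bf high} otherwise.
Suppose $k\geq I$. If $\pf{k}=p$ and exactly $h$ candidates are low, then they
occupy the positions of the values $1,\ldots,h$ in $p$. These positions must all
be at most $I$, which means that $h<j$.

Fix such an $h$. The probability that precisely these candidates are low is
$x^h(1-x)^{I-h}$. Given this, the low scores and the high scores are independent
uniform samples from $(0,x)$ and $(x,1)$, so $\pf{k}=p$ with probability
$1/(h!\,(k-h)!)$.

The candidates after position $k$ are the $i$th high candidates for
$k-h<i\leq N-h$. In a uniformly random order, the rank of the $i$th entry among
the first $i$ is uniform on $\{1,\ldots,i\}$, independently for different $i$,
because these ranks encode the order bijectively. So the $i$th high candidate is
a record with probability $1/i$, independently of the order of its predecessors.
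The contribution of $h$ to $G_p(u)$ is therefore
\[ \frac{x^h(1-x)^{I-h}}{h!\,(k-h)!}\prod_{i=k-h+1}^{N-h}\frac{u+i-1}{i}
 =\frac{b_h}{N!}\prod_{i=k-h}^{N-h-1}(u+i), \]
which proves \eqref{e:Glate}.

In particular, all prefixes of size $I$ have the same polynomial. A prefix of
size $k<I$ has $k+1$ extensions of size $k+1$, exactly one of which ends in a
record. The second claim follows by downward induction on $k$.
\end{proof}

\begin{example}
Let $N=8$, $I=3$ and $p=13425$, so that $k=5$ and $j=2$. Then $8!\,G_p(u)$ is
\[ (1-x)^3(u+5)(u+6)(u+7)+8x(1-x)^2(u+4)(u+5)(u+6). \]
Its constant term is $210(1-x)^3+960x(1-x)^2$ and its linear coefficient is
$107(1-x)^3+592x(1-x)^2$. These agree with the values of $8!\,S(p)$ and
$8!\,T^\circ(p)$ obtained from \cite[Table~1]{HJK}.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of convexity}\label{s:convex}

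We need one fact about the weights, a familiar consequence of log-concavity.

\begin{lemma}\label{l:rho}
If $x>0$, then $\rho_h=(b_0+\cdots+b_{h-1})/b_h$ is increasing for
$0\leq h\leq I$.
\end{lemma}

\begin{proof}
We have $\rho_0=0<\rho_1$ and $\rho_{h+1}=(1+\rho_h)\,b_h/b_{h+1}$. The ratio
$b_h/b_{h+1}=\frac{(h+1)(1-x)}{(N-h)x}$ increases with $h$, so the claim follows
by induction.
\end{proof}

\begin{theorem}\label{t:convex}
Every extension of a positive prefix is positive.
\end{theorem}

\begin{proof}
Let $p$ have size $k$, and let $q$ be a negative extension of $p$ of size $k+1$.
It suffices to show that $p$ is negative. If $k<I$, then \eqref{e:Gearly} gives
$\Delta(p)=k\Delta(q)-S(q)<0$.

Suppose that $k\geq I$, and put $j=J(p)$, so that $J(q)\leq j\leq k+1$. For
$0\leq h\leq k$, let
\[ d_h=\Lambda\binom{u+N-h-1}{N-k}, \qquad c_h=\Lambda\binom{u+N-h-1}{N-k-1}. \]
By \eqref{e:Glate}, $\Delta(p)$ and $\Delta(q)$ are positive multiples of
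$\sum_{h<j}b_hd_h$ and $\sum_{h<J(q)}b_hc_h$, respectively.

Since $q$ is negative, there is a least index $t$ with $c_t<0$, and $t<J(q)$. By
\eqref{e:lambda},
\[ c_h=\binom{N-h-1}{N-k-1}\Big(1-\sum_{i=k+1}^{N-1}\frac{1}{i-h}\Big). \]
The first factor is positive and the second decreases with $h$. So $c_h\geq 0$
for $h<t$, and $c_h<0$ for $t\leq h\leq k$. In particular,
\begin{equation}\label{e:neg}
 \sum_{h<j}b_hc_h\ \leq\sum_{h<J(q)}b_hc_h\ <\ 0 .
\end{equation}

Pascal's rule gives $d_h=c_{h+1}+d_{h+1}$ for $h<k$, and \eqref{e:lambda} gives
$d_k=-1/(N-k)$. Therefore
\begin{equation}\label{e:pascal}
 d_h=c_{h+1}+c_{h+2}+\cdots+c_k-\frac1{N-k}.
\end{equation}
The terms $c_j,\ldots,c_k$, if there are any, are negative. So
$d_h<c_{h+1}+\cdots+c_{j-1}$ for each $h<j$. Multiplying by $b_h$ and summing,
and noting that $b_0>0$, we obtain
\begin{equation}\label{e:parts}
 \sum_{h<j}b_hd_h\ <\ \sum_{h<j}(b_0+\cdots+b_{h-1})\,c_h .
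\end{equation}

It remains to see that the right side is at most $0$. If $x=0$, then
\eqref{e:neg} says that $c_0<0$, so every $c_h$ is negative and we are done. If
$x>0$, then $\rho_hc_h\leq\rho_tc_h$ for every $h<j$, by Lemma~\ref{l:rho} and
the signs of the $c_h$. The right side of \eqref{e:parts} is then
\[ \sum_{h<j}\rho_h\,b_hc_h\ \leq\ \rho_t\sum_{h<j}b_hc_h\ \leq\ 0 \]
by \eqref{e:neg}.
\end{proof}

\begin{remark}
The proof is unchanged if $\Lambda f$ is replaced by $\lambda f(0)-f'(0)$ for
any real $\lambda$, apart from writing $\lambda-\sum$ in place of $1-\sum$.
Hence the ratio $T^\circ/S$ never increases when a prefix is extended. In
\cite[Section~5.3]{HJK}, the monotonicity of this ratio is deduced from the
positivity of each coefficient of a cross-multiplied polynomial. We neither need
nor prove that stronger statement, which is where \eqref{e:simple} enters.
\end{remark}

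%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The solution and some applications}\label{s:solve}

\subsection{The optimal strategy}

By Lemma~\ref{l:G}, we may write $\Delta(p)=\Delta(k,j)$, where $k$ is the size
of $p$ and $j=J(p)$. Let $\Delta^+=\max(0,\Delta)$. The next result contains
Theorems~6.3 and~6.6 of \cite{HJK}, without the hypothesis \eqref{e:simple}.

\begin{theorem}\label{t:main}
Let $1\leq I<N$ and $0\leq x<1$. For $k>I$, we have
\begin{equation}\label{e:late}
 N!\,\Delta(k,j)=\sum_{h=0}^{j-1}b_h\,\frac{(N-h-1)!}{(k-h-1)!}
 \Big(1-\sum_{i=k-h}^{N-h-1}\frac1i\Big).
\end{equation}
For $k\leq I$, we have
\begin{multline}\label{e:early}
 N!\,\Delta(k,I+1)=\frac{(I-1)!}{(k-1)!}\sum_{h=0}^{I-1}b_h\,
 \frac{(N-h-1)!}{(I-h-1)!}
 \Big(1-\sum_{i=k}^{I-1}\frac1i-\sum_{i=I-h}^{N-h-1}\frac1i\Big)\\
 -\frac{N!\,x^I}{(k-1)!\,I\,(N-I)}.
\end{multline}
It is optimal to accept the first winnable prefix with $\Delta\geq0$. This
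strategy wins with probability
\begin{multline}\label{e:win}
 W=\sum_{k=1}^{I+1}(k-1)!\,\Delta^+(k,I+1)\\
 +\sum_{k=I+2}^{N}\ \sum_{j=1}^{I+1}
 \frac{(k-I-1)\,I!\,(k-j-1)!}{(I-j+1)!}\,\Delta^+(k,j).
\end{multline}
\end{theorem}

\begin{proof}
Applying \eqref{e:lambda} to \eqref{e:Glate} gives \eqref{e:late}. For
$k\leq I$, Lemma~\ref{l:G} says that
\[ N!\,G_k(u)=\sum_{h=0}^{I}b_h\prod_{i=k}^{I-1}(u+i)\prod_{i=I-h}^{N-h-1}(u+i). \]
Applying \eqref{e:lambda} to this gives \eqref{e:early}, whose last term comes
from $h=I$.

Now consider any strategy. We may assume that it is deterministic, since a
randomized strategy is a mixture of deterministic ones. We may also assume that
it accepts a record or nobody, since any other choice loses. Let $A$ be the set
of winnable prefixes $p$ on which it accepts at or before the last position of
$p$.

In a given play, the positions $k$ with $\pf{k}\in A$ are those of the accepted
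record, if any, and of all later records. If there are $r\geq0$ such positions,
then $Z_k$ takes the values $r-1,\ldots,1,0$ at them, and the player wins
exactly when $r=1$. The indicator of winning is therefore
\[ \sum_{k\,:\,\pf{k}\in A}\big(\one\{Z_k=0\}-\one\{Z_k=1\}\big). \]
Taking expectations,
\[ \Prob(\text{win})=\sum_{p\in A}\Delta(p)\ \leq\sum_{p\text{ winnable}}\Delta^+(p). \]
For the stated strategy, Theorem~\ref{t:convex} shows that $A$ is exactly the
set of positive winnable prefixes. So equality holds, and the strategy is
optimal.

To obtain \eqref{e:win}, we count the winnable prefixes. For $k\leq I+1$ there
are $(k-1)!$ of size $k$, all with $j=I+1$. For $k>I+1$, we build one with
$J$-statistic $j$ by placing $k$ last, placing $1,\ldots,j-1$ among the first
$I$ positions in $I!/(I-j+1)!$ ways, placing $j$ in one of the $k-I-1$ free
positions after $I$, and arranging the other values in $(k-j-1)!$ ways.
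\end{proof}

\begin{remark}
The sign of $\Delta$ gives an optimal move at every winnable prefix $p$, even
one reached by poor play. If $p$ is negative, then waiting for the next record
beats accepting. If $p$ is positive, then the argument above, restricted to the
event that $p$ occurs, shows that accepting is optimal.
\end{remark}

\subsection{Dependence on the parameters}

Let $v_n$ be the optimal win probability in the classical game with $n$
candidates. Let $k^*(n)$ be the largest $k\geq1$ with $\sum_{i=k}^{n-1}1/i>1$,
or $0$ if there is none. Both $v_n$ and $k^*(n)/n$ tend to $1/e$ as
$n\to\infty$ \cite{GM}. We first recover the band from
\cite[Section~6.2]{HJK} in which the strategy turns from rejecting to accepting.
For large $N$, it runs from about $N/e$ to about $N/e+(1-1/e)I$.

\begin{corollary}
A prefix of size $k$ is negative if $k\leq k^*(N)$, and positive if
$k>I+k^*(N-I)$.
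\end{corollary}

\begin{proof}
The factors in large parentheses in \eqref{e:late} and \eqref{e:early} weakly
decrease with $h$. In the first case, each is at most
$1-\sum_{i=k}^{N-1}1/i<0$. In the second case $k>I$, and each is at least
$1-\sum_{i=k-I}^{N-I-1}1/i\geq0$.
\end{proof}

The next two results settle the first two conjectures in
\cite[Section~6.3]{HJK}. The limit $1/e$ in Corollary~\ref{c:value} is stated in
the abstract of that paper.

\begin{corollary}
A prefix that is negative for some $x$ is negative for all larger $x$. Hence,
for each interview order $\pi$, the position at which the strategy of
Theorem~\ref{t:main} accepts (taken to be $\infty$ if it never does) weakly
increases with $x$.
\end{corollary}

\begin{proof}
By \eqref{e:late} and \eqref{e:early}, $\Delta(p)/(1-x)^I$ is a polynomial
$f(y)$ in $y=x/(1-x)$. If $p$ is negative for some $x$, then $f$ has a first
negative coefficient, say in degree $t$. By the monotonicity in $h$ just noted,
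no later coefficient is positive. If $t=0$, then $f(y)<0$ for all $y\geq0$.
Otherwise $f(0)\geq0$, and $y^{-t}f(y)$ is weakly decreasing for $y>0$ because
each of its terms is.
\end{proof}

\begin{corollary}\label{c:value}
We have $x^I\,v_{N-I}\leq W\leq v_{N-I}$, so $W$ never exceeds its limit as
$x\to1$. Moreover, $W\to1/e$ along any sequence of games with $N-xI\to\infty$.
\end{corollary}

\begin{proof}
All of the first $I$ candidates are low with probability $x^I$. So playing the
classical strategy on the last $N-I$ candidates gives the lower bound.

Let $n_k$ be the number of high candidates among the first $k$. Given the
positions and scores of the low candidates, any strategy becomes a strategy for
the classical game on the $n_N\geq N-I$ high candidates. Thus
$W\leq\E\,v_{n_N}$. Similarly, revealing the position of the worst candidate
shows that $v_{n+1}\leq v_n$ (a known argument, see \cite{Bruss19}). This gives
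the upper bound.

Finally, suppose that $M=\E\,n_N=N-xI$ tends to infinity, and choose $k$ with
$|\E\,n_k-M/e|\leq1$. As sums of independent indicators, $n_k$ and $n_N$ have
variance at most $M$. So $n_k/M\to1/e$ and $n_N/M\to1$ in probability, and in
particular $\E\,v_{n_N}\to1/e$. Given which candidates are low, and provided
$n_k\geq1$, accepting the first record after position $k$ wins with probability
\[ \frac{n_k}{n_N}\sum_{i=n_k}^{n_N-1}\frac1i . \]
This lies in $[0,1]$ and tends to $1/e$ in probability, so $\liminf W\geq1/e$.
\end{proof}

Two problems from \cite{HJK} are not addressed here.
\begin{itemize}
\item With several reselection steps, the single unknown $h$ is replaced by
several unknowns. We do not know whether Theorem~\ref{t:convex} holds in that
setting.
\item We have not determined the limiting shape, as $N$ grows, of the boundary
between the positive and negative pairs $(k,j)$.
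\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{HJK26}

\bibitem[Ano26]{Ano}
K.~Ano, \emph{Monotone multiple stopping and best-choice problems},
arXiv:2612.42203, 2026.

\bibitem[Bru00]{Bruss00}
F.~T. Bruss, \emph{Sum the odds to one and stop}, Ann. Probab. \textbf{28}
(2000), 1384--1391.

\bibitem[Bru19]{Bruss19}
F.~T. Bruss, \emph{Odds-theorem and monotonicity}, arXiv:1905.05611, 2019.

\bibitem[CRS71]{CRS}
Y.~S. Chow, H.~Robbins, and D.~Siegmund, \emph{Great Expectations: The Theory of
Optimal Stopping}, Houghton Mifflin, Boston, 1971.

\bibitem[Der24]{Der}
Z.~Derbazi, \emph{On a connection between total positivity and Bernoulli
stopping problems}, arXiv:2411.07103, 2024.

\bibitem[Fer]{FerBook}
T.~S. Ferguson, \emph{Optimal Stopping and Applications}, electronic text,
Mathematics Department, UCLA.

\bibitem[Fer89]{Fer89}
T.~S. Ferguson, \emph{Who solved the secretary problem?}, Statist. Sci.
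\textbf{4} (1989), 282--289.

\bibitem[GM66]{GM}
J.~P. Gilbert and F.~Mosteller, \emph{Recognizing the maximum of a sequence},
J. Amer. Statist. Assoc. \textbf{61} (1966), 35--73.

\bibitem[HJK26]{HJK}
D.~Hanson, B.~Jones, and H.~Kim, \emph{Reselection in the game of best choice},
arXiv:2607.27033, 2026.

\bibitem[Kar68]{Karlin}
S.~Karlin, \emph{Total Positivity, Vol.~I}, Stanford University Press,
Stanford, 1968.

\end{thebibliography}

\end{document}
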